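\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}

{\theoremstyle{definition}\newtheorem{defn}{Definition}}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}{Problem}

\newcommand{\hcc}[1]{\textsc{hereditary clique $#1$-coloring}}
\newcommand{\Stwo}{\ensuremath{\Sigma^p_2}}
\newcommand{\Ptwo}{\ensuremath{\Pi^p_2}}
\newcommand{\Pthree}{\ensuremath{\Pi^p_3}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\var}[1]{\mathbf{#1}}
\newcommand{\vars}[1]{\vec{\mathbf{#1}}}
\newcommand{\problembox}[3]{\begin{center}\fbox{\begin{minipage}{.9\textwidth}
#1\par\smallskip\textsf{INPUT:} #2\par\textsf{QUESTION:} #3
\end{minipage}}\end{center}}

\title{The hereditary clique coloring problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

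\begin{document}
\maketitle

\begin{abstract}
A clique $k$-coloring of a graph gives one of $k$ colors to each vertex so that no maximal clique with two or more vertices is monochromatic. A graph is hereditarily clique $k$-colorable, or strongly $k$-divisible, when all its induced subgraphs have such a coloring. Marx proved in 2011 that recognizing these graphs is \Pthree-complete for $k\geq3$, and left the case $k=2$ open. We prove that this case is \Pthree-complete as well. More generally, we show that the problem is \Pthree-complete for every fixed $k\geq2$ even on weakly chordal graphs, and therefore on perfect graphs. Consequently, unless the polynomial hierarchy collapses, hereditarily clique $2$-colorable graphs have no characterization by a family of forbidden induced subgraphs that is recognizable in \Stwo.

\smallskip\noindent{\bf Keywords:} clique coloring, strong divisibility, weakly chordal graphs, polynomial hierarchy.
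\end{abstract}

\section{Introduction}

A proper coloring of a graph forbids monochromatic edges. A clique coloring asks for less: it only forbids monochromatic maximal cliques, other than isolated vertices. One difference between the two notions is that deleting vertices may increase the number of colors required by a clique coloring. For instance, every graph becomes clique $2$-colorable when a universal vertex is added. It is thus natural to consider the graphs all of whose induced subgraphs are clique $k$-colorable. Ho\`ang and McDiarmid~\cite{HM} studied them under the name of strongly $k$-divisible graphs. The subject of this article is the complexity of their recognition, which is known as the hereditary clique $k$-coloring problem.

Much of the work on clique colorings concerns perfect graphs. Duffus et al.~\cite{DSSW} asked whether a bounded number of colors suffices for them. Two or three colors are enough for many subclasses (e.g.~\cite{BGGPS,DSSW}), but Charbit et al.~\cite{CPTT} showed that the general answer is negative. On the algorithmic side, Kratochv\'il and Tuza~\cite{KT} proved that clique $2$-coloring is NP-hard on perfect graphs, and Marx~\cite{Marx} proved that clique $k$-coloring is \Stwo-complete for every $k\geq2$. For $k=2$, \Stwo-completeness was extended to perfect graphs by D\'efossez~\cite{Def} and to weakly chordal graphs by Mac\^edo Filho et al.~\cite{MMF}. Recently, Hamada et al.~\cite{HOOO} proved that minimizing the size of a color class is \Stwo-hard on weakly chordal graphs that are promised to be clique $2$-colorable.

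Less is known about the hereditary problem. Marx~\cite{Marx} proved that it is \Pthree-complete for every $k\geq3$. He left the case $k=2$ open and, as far as we know, it has remained so. Two colors are special because hereditary colorability is then very restrictive: every induced path can be isolated by deleting vertices, and its colors must then alternate. In particular, positive instances have no odd holes. In fact, when maximal cliques are replaced by maximum cliques, Ho\`ang and McDiarmid~\cite{HM} conjecture that odd holes are the only obstructions. This would make that version of the problem polynomial, by~\cite{CSSS}.

We prove that the hereditary clique $k$-coloring problem is \Pthree-complete for every $k\geq2$, even on weakly chordal graphs. This settles the case $k=2$ and strengthens the theorem of Marx for $k\geq3$. Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:hard} contains the reduction. As in~\cite{Marx,Def,MMF}, valuations are encoded by the maximal cliques of a complete graph minus a matching, and a term of the formula is encoded by vertices that extend the cliques satisfying it. This encoding does not survive vertex deletions, since deleting a term makes the graph harder to color. We overcome this by threading all the terms on one chain of color constraints, so that the formula matters only in the subgraphs that keep the whole chain. The reduction needs a gadget that forces different colors on the ends of an edge and is harmless in every induced subgraph. For $k=2$ a $4$-cycle will do. Section~\ref{sec:switchers} proves that such a gadget exists for every $k$, and Section~\ref{sec:remarks} gives two consequences and some open problems. Table~\ref{tab:results} shows the resulting classification.

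\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Graph class & $k=2$ & $k\geq3$\\
\hline
all graphs & \Pthree-complete (Theorem~\ref{thm:two}) & \Pthree-complete \cite{Marx}\\
perfect & \Pthree-complete (Theorem~\ref{thm:two}) & \Pthree-complete (Theorem~\ref{thm:all})\\
weakly chordal & \Pthree-complete (Theorem~\ref{thm:two}) & \Pthree-complete (Theorem~\ref{thm:all})\\
chordal & always colorable & always colorable\\
\hline
\end{tabular}
\caption{Complexity of the hereditary clique $k$-coloring problem. The last row is well known.}\label{tab:results}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and may be empty. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$, and $G[U]$ for the subgraph of $G$ induced by $U$. For a set $T$ of vertices, $N(T)$ is the set of vertices outside $T$ with a neighbor in $T$. Two vertices are \emph{twins} if their closed neighborhoods are equal, and \emph{false twins} if their open neighborhoods are equal. A \emph{clique} is a set of pairwise adjacent vertices. It is \emph{nontrivial} if it has at least two vertices.

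A \emph{long hole} is an induced cycle of length at least $5$, and a \emph{long antihole} is an induced subgraph that is the complement of such a cycle. A graph with no long holes and no long antiholes is \emph{weakly chordal}. Weakly chordal graphs are perfect~\cite{Hay}. Long holes and long antiholes have no twins, no false twins, no universal vertices, and no clique cutsets. Hence, inserting a twin, a false twin, or a universal vertex preserves weak chordality.

A \emph{$k$-coloring} is any map $\rho$ from a set of vertices to $\{1,\ldots,k\}$, and a set is \emph{monochromatic} if $\rho$ is constant on it. A $k$-coloring of $V(G)$ is a \emph{clique $k$-coloring} of $G$ if no nontrivial maximal clique of $G$ is monochromatic. Graph $G$ is \emph{hereditarily clique $k$-colorable} if each of its induced subgraphs has a clique $k$-coloring. We denote by $\HH_k$ the class of weakly chordal graphs with this property. Unless stated otherwise, $k\geq2$ is a fixed integer.

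\problembox{\textsc{Hereditary clique $k$-coloring}}{A graph $G$.}{Does every induced subgraph of $G$ have a clique $k$-coloring?}

We shall use three ways of enlarging a graph. First, suppose that $N(w)$ is a clique of $G$. Then $N[w]$ is the only maximal clique containing $w$, and the other maximal cliques of $G$ are maximal in $G-w$. This gives the next observation, which implies that $\HH_k$ contains all chordal graphs, and in particular all complete graphs.

\begin{observation}\label{obs:simplicial}
If $N(w)$ is a clique of $G$, then every clique $k$-coloring of $G-w$ extends to a clique $k$-coloring of $G$. Moreover, the color of $w$ can be taken different from that of any one prescribed neighbor.
\end{observation}

Second, a false twin of $v$ can always copy the color of $v$.

\begin{observation}\label{obs:twin}
Let $G'$ be obtained from $G$ by inserting a false twin $v'$ of $v$. The maximal cliques of $G'$ are those of $G$, together with those obtained from them by replacing $v$ with $v'$. Consequently, if $G\in\HH_k$, then $G'\in\HH_k$.
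\end{observation}

Third, let $G_0,\ldots,G_p$ be graphs such that, for $1\leq i\leq p$, the set $K_i=V(G_0)\cap V(G_i)$ is a clique of both $G_0$ and $G_i$, and the sets $V(G_i)\setminus K_i$ are pairwise disjoint. We say that $G=G_0\cup\dots\cup G_p$ is obtained from $G_0$ by \emph{gluing} each $G_i$ \emph{along} $K_i$.

\begin{observation}\label{obs:glue}
With the above notation,
\begin{enumerate}[(i)]
\item $G$ is weakly chordal if $G_0,\ldots,G_p$ are weakly chordal,
\item every maximal clique of $G$ is a maximal clique of one of $G_0,\ldots,G_p$, and
\item for $i\geq1$, every maximal clique of $G_i$ not included in $K_i$ is a maximal clique of $G$.
\end{enumerate}
\end{observation}

\section{Complexity of hereditary clique coloring}\label{sec:hard}

This section reduces the following \Pthree-complete problem~\cite{Sto,Wra} to \hcc{k}. Recall that a formula in $3$-DNF is a disjunction of \emph{terms}, each of which is a conjunction of three literals.

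\problembox{\textsc{$\forall\exists\forall$ $3$-dnf}}{A formula $\phi(\vars z,\vars x,\vars y)$ in $3$-DNF.}{Is $(\forall\vars z)(\exists\vars x)(\forall\vars y)\,\phi(\vars z,\vars x,\vars y)$ true?}

The first quantifier will correspond to the choice of an induced subgraph, the second to the choice of a coloring, and the third to the choice of a maximal clique.

\subsection{Switchers and keepers}

We need two gadgets: switchers force different colors and keepers force equal colors. The names come from the work of Groshaus, Soulignac, and Terlisky~\cite{GST} on star colorings. So does the device behind our keepers, namely a clique of $k-1$ vertices that must avoid the colors of two given vertices. Here we must also control what the gadgets do after arbitrary vertex deletions.

\begin{defn}[$k$-switcher]\label{def:switcher}
A \emph{$k$-switcher} is a triple $(S,u,v)$, with $S\in\HH_k$ and $uv\in E(S)$, such that
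\begin{enumerate}[(S1)]
\item in every $k$-coloring $\rho$ of $S$ with $\rho(u)=\rho(v)$, some nontrivial maximal clique other than $\{u,v\}$ is monochromatic, and
\item every induced subgraph of $S$ that contains $u$ and $v$ has a clique $k$-coloring $\rho$ with $\rho(u)\neq\rho(v)$.
\end{enumerate}
\end{defn}

A \emph{marked graph} is a graph $B$ with a distinguished set of \emph{marked} edges. For $U\subseteq V(B)$, a \emph{marked $k$-coloring} of $B[U]$ is a clique $k$-coloring of $B[U]$ in which no marked edge of $B[U]$ is monochromatic. Given a $k$-switcher $(S,u,v)$, let $G(B)$ be obtained from $B$ by gluing a new copy of $S$ along each marked edge, which is identified with $uv$.

\begin{lemma}\label{lem:switcher}
Let $B$ be a marked graph. Then,
\begin{enumerate}[(i)]
\item $G(B)$ is weakly chordal if $B$ is weakly chordal, and
\item $G(B)$ is hereditarily clique $k$-colorable if and only if $B[U]$ has a marked $k$-coloring for every $U\subseteq V(B)$.
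\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from Observation~\ref{obs:glue}(i).

(ii) Suppose that $G(B)$ is hereditarily clique $k$-colorable, and let $U\subseteq V(B)$. Take a clique $k$-coloring $\rho$ of the subgraph $G'$ induced by $U$ and the copies of $S$ glued along the marked edges of $B[U]$. By (S1) and Observation~\ref{obs:glue}(iii), no marked edge of $B[U]$ is monochromatic. The neighbors in $U$ of a vertex of $V(G')\setminus U$ all belong to one marked edge. Hence, each nontrivial maximal clique of $B[U]$ is a marked edge or a maximal clique of $G'$. Thus $\rho$ restricts to a marked $k$-coloring of $B[U]$.

Conversely, let $G'$ be any induced subgraph of $G(B)$, let $U=V(G')\cap V(B)$, and let $\rho$ be a marked $k$-coloring of $B[U]$. For each marked edge $uv$, let $S'$ be the part of its copy of $S$ that lies in $G'$. If $u,v\in U$, then $\rho(u)\neq\rho(v)$, and we color $S'$ as in (S2). Otherwise, we take any clique $k$-coloring of $S'$, which exists because $S\in\HH_k$. In both cases the colors can be permuted to agree with $\rho$ on $\{u,v\}\cap U$. By Observation~\ref{obs:glue}(ii), these colorings combine into a clique $k$-coloring of $G'$.
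\end{proof}

From now on we work with marked graphs. Note that the vertices of a keeper may have many neighbors besides the two that it connects.

\begin{defn}[$k$-keeper]\label{def:keeper}
Let $u,v$ be distinct vertices of a marked graph $B$. A \emph{$k$-keeper connecting $u,v$} is a set $T\subseteq V(B)\setminus\{u,v\}$ of $k-1$ pairwise twin vertices such that $T\cup\{u\}$ and $T\cup\{v\}$ are cliques with all their edges marked, no other marked edge is incident to $T$, and each of $u,v$ is adjacent to all the other vertices of $N(T)$. We call $u$ and $v$ the \emph{ends} of $T$.
\end{defn}

\begin{lemma}\label{lem:keeper}
Let $T$ be a $k$-keeper connecting $u,v$ in a marked graph $B$, let $U\subseteq V(B)$, and let $R=N(T)\cap U$.
\begin{enumerate}[(i)]
\item If $T\cup\{u,v\}\subseteq U$, then $u$ and $v$ have the same color in every marked $k$-coloring of $B[U]$.
\item Let $\rho$ be a $k$-coloring of $R$. Suppose that $\rho(u)=\rho(v)$ if both ends are in $U$. If no end is in $U$ and $R\neq\emptyset$, suppose that some color occurs in every maximal clique of $B[R]$. Then $\rho$ extends to $T\cap U$ so that no marked edge of $B[U]$ and no nontrivial maximal clique of $B[U]$ that meets $T$ is monochromatic.
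\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $T$ receives $k-1$ different colors, and both ends must receive the remaining one.

(ii) An end that lies in $U$ belongs to every maximal clique of $B[R]$. If there is such an end, let $\alpha$ be its color. Otherwise, let $\alpha$ be the color in the hypothesis, or any color if $R=\emptyset$. Give the vertices of $T\cap U$ distinct colors other than $\alpha$. This takes care of the marked edges. If $R\neq\emptyset$, a maximal clique that meets $T$ is the union of $T\cap U$ and a maximal clique of $B[R]$, so it contains $\alpha$ and another color. If $R=\emptyset$, it equals $T\cap U$, whose colors are distinct.
\end{proof}

\subsection{Hardness of the hereditary problem}

A graph is a positive instance of \hcc{k} when for every $U$ there is a $k$-coloring of $U$ such that no set $Q\subseteq U$ is a monochromatic nontrivial maximal clique of $G[U]$. The condition on $Q$ can be tested in polynomial time, so the problem belongs to \Pthree. We now turn to its hardness.

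\begin{theorem}\label{thm:reduction}
If a $k$-switcher exists, then \hcc{k} is \Pthree-complete on weakly chordal graphs.
\end{theorem}

\begin{proof}
Let $\phi$ be a $3$-DNF formula with $\ell\geq1$ terms and variables $\vars z=\var z_1,\ldots,\var z_o$, $\vars x=\var x_1,\ldots,\var x_n$, and $\vars y=\var y_1,\ldots,\var y_m$. The indices $f$, $i$, $j$, $h$, and $q$ range from $1$ to $o$, $n$, $m$, $\ell$, and $k$, respectively, and $r=\ell+o$. We build in polynomial time a weakly chordal marked graph $B$ such that $(\forall\vars z)(\exists\vars x)(\forall\vars y)\phi$ is true if and only if $B[U]$ has a marked $k$-coloring for every $U\subseteq V(B)$. This suffices by Lemma~\ref{lem:switcher}, since the $k$-switcher is a fixed graph.

The vertices of $B$ are divided into a \emph{core} $W$ and a family of $k$-keepers. The core is partitioned into the following \emph{cells}, and two of its vertices are adjacent exactly when they lie in different cells.
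\begin{description}
\item[Chain:] there are cells $\{c_0\},\ldots,\{c_r\}$. Let $C=\{c_0,\ldots,c_r\}$.
\item[Universal variables:] there are cells $\{z_f,-z_f\}$ and $\{y_j,-y_j\}$. Their vertices \emph{represent} the literals $\var z_f$, $\overline{\var z_f}$, $\var y_j$, and $\overline{\var y_j}$, respectively.
\item[Existential variables:] there are cells $\{x_i^q,w_i^q\}$. Vertex $x_i^1$ represents $\var x_i$, and each of $x_i^2,\ldots,x_i^k$ represents $\overline{\var x_i}$. All the edges of the clique $X_i=\{x_i^1,\ldots,x_i^k\}$ are marked. The vertices $w_i^q$ represent no literal.
\end{description}
Let $A$ be the set of all the vertices $z_f$, $-z_f$, $y_j$, $-y_j$, and $w_i^q$. For $a\in A$, let $a^*$ be the other vertex in the cell of $a$.

There are no edges between different keepers. The vertices of a keeper are adjacent to all the vertices of $W$, except for those that the keeper is said to \emph{miss}.
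\begin{description}
\item[Term keepers:] $P_h$ connects $c_{h-1},c_h$. It misses the vertices that represent the negation of a literal of the $h$-th term.
\item[Selector keepers:] $Z_f^1$ and $Z_f^0$ both connect $c_{\ell+f-1},c_{\ell+f}$. Keeper $Z_f^1$ misses only $z_f$, and $Z_f^0$ misses only $-z_f$.
\item[Anchor keepers:] for $a\in A$, keeper $T_a$ connects $c_0,a$. It misses only $c_r$ and $a^*$.
\end{description}
The marked edges are those inside the sets $X_i$ and those required by Definition~\ref{def:keeper}. That definition is satisfied, because a vertex of $C$ is adjacent to the rest of $W$, and $T_a$ misses the only non-neighbor of $a$ in $W$. This completes the construction. Informally, the anchor keepers force the color of $c_0$ on $A$, but they also extend the resulting monochromatic cliques unless $c_r$ is present. In turn, the color of $c_r$ is forced only if the whole chain is present.

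\medskip
We first check that $B$ is weakly chordal. Since inserting twins preserves this property, we may keep just one vertex of each keeper. The vertices outside $W$ then form an independent set $I$. Each vertex of $W$ has at most one non-neighbor in $W$. Suppose that $H$ is a long hole. As $I$ is independent, $H$ has at least three vertices in $W$. It cannot have four, because any four vertices of $W$ induce a graph of minimum degree at least $2$, while any four vertices of $H$ induce a forest. The three vertices of $H$ in $W$ span at least two edges, so they are consecutive on $H$. Then two of the remaining vertices of $H$ are adjacent and belong to $I$, a contradiction. Suppose now that $H$ is a long antihole. Then $H$ has at most two vertices in $I$, and if it has two, they are consecutive on the cycle $\overline H$. Hence three consecutive vertices of $\overline H$ lie in $W$. The middle one has two non-neighbors in $W$, again a contradiction.

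\medskip
Suppose that every $B[U]$ has a marked $k$-coloring, and let $\nu$ be a valuation of $\vars z$. Obtain $U$ from $V(B)$ by removing $Z_f^{1-\nu(\var z_f)}$ for every $f$, and let $\rho$ be a marked $k$-coloring of $B[U]$. By Lemma~\ref{lem:keeper}(i), all the vertices of $C\cup A$ have the same color, say $1$. Each $X_i$ receives $k$ different colors, so exactly one of its vertices has color $1$. Define $\nu(\var x_i)$ so that this vertex represents a true literal, and extend $\nu$ to $\vars y$ arbitrarily.

Let $Q$ consist of $C$, of the vertices representing the true literals of $\vars z$ and $\vars y$, and, for all $i$ and $q$, of $x_i^q$ if $\rho(x_i^q)=1$ and of $w_i^q$ otherwise. Then $Q$ is a monochromatic nontrivial clique with one vertex in each cell, and every true literal is represented in $Q$. Since $Q$ cannot be maximal in $B[U]$, some keeper included in $U$ misses no vertex of $Q$. It is not an anchor keeper, because $c_r\in Q$. It is not $Z_f^{\nu(\var z_f)}$, because this keeper misses the vertex representing the true literal of $\var z_f$. So it is a term keeper $P_h$, and thus no literal of the $h$-th term is false. Hence $\nu$ satisfies $\phi$, and $(\forall\vars z)(\exists\vars x)(\forall\vars y)\phi$ is true.

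\medskip
For the converse, suppose that $(\forall\vars z)(\exists\vars x)(\forall\vars y)\phi$ is true, and fix $U\subseteq V(B)$. A keeper is \emph{present} if it meets $U$. Two vertices of $W\cap U$ are \emph{tied} if they are the ends of a present keeper, and the \emph{groups} are the classes of the equivalence relation on $W\cap U$ generated by the ties. A vertex of $A$ can only be tied to $c_0$, and a vertex of $X_i$ is never tied. Therefore, for $s<t$, the vertices $c_s$ and $c_t$ are in the same group if and only if every two consecutive vertices of $c_s,\ldots,c_t$ belong to $U$ and are tied.

By a \emph{core clique} we mean a nontrivial maximal clique of $B[U]$ that is included in $W$. Every core clique $Q$ has the following properties.
\begin{enumerate}[(Q1)]
\item $Q$ has a vertex in each cell that meets $U$. In particular, $C\cap U\subseteq Q$.
\item Every present keeper misses some vertex of $Q$.
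\item If $C\cap U$ is included in one group, then $Q\not\subseteq C$.
\end{enumerate}
The first two hold by maximality. If (Q3) failed, then two vertices of $C$ would be in the same group, so a term or selector keeper would be present. These keepers miss no vertex of $C$, contrary to (Q2).

We claim that it is enough to find a $k$-coloring $\rho$ of $W\cap U$ such that
\begin{enumerate}[(a)]
\item the vertices of $X_i\cap U$ have distinct colors, for every $i$,
\item every group is monochromatic,
\item either $c_0\in U$ or $\rho$ is constant on $D\cap U$ for every cell $D$, and
\item no core clique is monochromatic.
\end{enumerate}
Indeed, let $T$ be a present keeper and suppose that $R=N(T)\cap U$ is not empty. If $c_0\in U$, then $c_0$ belongs to every maximal clique of $B[R]$, because no keeper misses $c_0$. If $c_0\notin U$, take a cell that meets $R$. It meets every maximal clique of $B[R]$, and by (c) it always contributes the same color. In view of (b), Lemma~\ref{lem:keeper}(ii) thus applies to every present keeper. There are no edges between different keepers, so the extensions can be made independently. By (a) and (d), the result is a marked $k$-coloring of $B[U]$. We now define $\rho$, distinguishing four cases.

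\begin{description}
\item[Case 1: $c_0\notin U$.] Every group is then included in $C$ or is a single vertex. Partition $W\cap U$ into \emph{units}: the groups included in $C$, and the nonempty sets $D\cap U$ with $D$ a cell of size $2$. Any coloring that is constant on each unit satisfies (b) and (c). Give color $q$ to each unit that contains a vertex $x_i^q$, and color $1$ to the other units. Then (a) holds. If there is at most one unit, there are no core cliques, either because $W\cap U$ is independent or by (Q3). Suppose that there are at least two units. If they all received the same color, then no $X_i$ meets two of them, and we recolor one unit with another color without violating (a). Now two units have different colors. Every core clique meets all the units by (Q1), so (d) holds.

\item[Case 2: $c_0\in U$, and some $c_s\in U$ is not in the group of $c_0$.] Give color $1$ to $A\cap U$ and to the group of $c_0$, color $2$ to the rest of $C\cap U$, and color $q$ to each $x_i^q\in U$. Conditions (a)--(c) hold. Every core clique contains $c_0$ and $c_s$ by (Q1), so (d) holds.

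\item[Case 3: $c_0\in U$, the group of $c_0$ includes $C\cap U$, and $c_r\notin U$.] Give color $1$ to $C\cap U$. Give $a\in A\cap U$ color $1$ if $T_a$ is present, and color $2$ otherwise. Color each nonempty set $X_i\cap U$ with distinct colors, one of which is $2$. Conditions (a)--(c) hold. Suppose that a core clique $Q$ is monochromatic. Its color is $1$, as $c_0\in Q$. If $Q$ contains some $a\in A$, then $T_a$ is present. But $T_a$ misses only $c_r$ and $a^*$, and neither is in $Q$, contrary to (Q2). So $Q\cap A=\emptyset$. If $Q$ meets $X_i$, then some $x_i^q\in U$ has color $2$, so $w_i^q\in Q\cap A$ by (Q1), which is impossible. Therefore $Q\subseteq C$, contrary to (Q3).

\item[Case 4: $c_0,c_r\in U$, and the group of $c_0$ includes $C\cap U$.] Now $C\subseteq U$ and all consecutive vertices of the chain are tied. Hence every $P_h$ is present, and for each $f$ we can choose $\nu(\var z_f)\in\{0,1\}$ so that $Z_f^{\nu(\var z_f)}$ is present. By hypothesis, $\nu$ extends to $\vars x$ in such a way that $\phi$ is true for every valuation of $\vars y$. Give color $1$ to $C\cup A$, color each $X_i$ with $k$ distinct colors so that the vertex of color $1$ represents a true literal, and restrict this coloring to $W\cap U$. Conditions (a)--(c) hold.

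Suppose that a core clique $Q$ is monochromatic; again its color is $1$. Set $\nu(\var y_j)=1$ if $y_j\in Q$, and $\nu(\var y_j)=0$ otherwise. We check that every literal represented in $Q$ is true. For $\vars y$, this holds because $Q$ does not contain both $y_j$ and $-y_j$. For $\vars x$, it holds by the choice of colors. For $\vars z$, property (Q2) applied to $Z_f^{\nu(\var z_f)}$ shows that $Q$ contains the vertex representing the true literal of $\var z_f$, and so it does not contain the other vertex of that cell. Some term of $\phi$, say the $h$-th, is true under $\nu$. Then $P_h$ misses only vertices that represent false literals, so it misses no vertex of $Q$. This contradicts (Q2).
\end{description}
The four cases are exhaustive, so $B[U]$ has a marked $k$-coloring for every $U$.
\end{proof}

A $4$-cycle, together with any of its edges $uv$, is a $2$-switcher. Indeed, it is weakly chordal, and proper $2$-colorings of its induced subgraphs show that it belongs to $\HH_2$ and satisfies (S2). Its four edges are maximal cliques, and an even number of them is monochromatic in any $2$-coloring, which gives (S1). This settles the case left open in~\cite{Marx}.

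\begin{theorem}\label{thm:two}
\hcc{2} is \Pthree-complete, even on weakly chordal graphs.
\end{theorem}

\section{Switchers for more than two colors}\label{sec:switchers}

It remains to find a $k$-switcher for $k\geq3$. We do this indirectly, by showing that gluing along cliques would otherwise preserve $\HH_k$. That gluing can increase the number of colors without bound is the idea behind the perfect graphs of Charbit et al.~\cite{CPTT}. Their graphs contain long antiholes, so we need another construction. It combines the duplication of vertices used by Mycielski~\cite{Myc} with the pigeonhole argument of Descartes~\cite{Des}.

\begin{lemma}\label{lem:high}
For every $k\geq1$, some graph with no clique $k$-coloring can be built from complete graphs by repeatedly inserting false twins and gluing along cliques.
\end{lemma}

\begin{proof}
A nontrivial maximal clique $K$ of $G$ is a \emph{root} if $(N(v)\cap K)\cup\{v\}$ is a nontrivial maximal clique of $G$ for every $v\notin K$. We prove by induction on $k$ that the graph can be chosen with a root. For $k=1$, take a single edge.

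Let $k\geq2$, let $G$ be the graph obtained for $k-1$, and let $K$ be its root, with $s=|K|$. Obtain $D$ from $G$ by successively inserting a false twin of each vertex of $K$. The new vertices form a clique $K'$. By Observation~\ref{obs:twin}, a maximal clique of $G$ is maximal in $D$, and remains so if any of its vertices in $K$ are replaced by their copies. Hence $K'$ is a root of $D$: the clique $(N_D(v)\cap K')\cup\{v\}$ arises in this way from $K$ when $v\in K$, and from $(N_G(v)\cap K)\cup\{v\}$ when $v\in V(G)\setminus K$.

Take a complete graph on a set $Q$ of $k(s-1)+1$ vertices. For each $R\subseteq Q$ with $|R|=s$, glue a copy $D_R$ of $D$ along $R$, identifying $K'$ with $R$. Call the resulting graph $G'$. A vertex outside $Q$ has fewer than $s$ neighbors in $Q$, so $Q$ is a maximal clique of $G'$. By Observation~\ref{obs:glue}(iii), it is a root.

Suppose that $G'$ has a clique $k$-coloring. Some $R\subseteq Q$ with $|R|=s$ is monochromatic, say of color $k$. Each vertex of $D_R$ outside $R$ forms a nontrivial maximal clique of $G'$ with its neighbors in $R$, so its color is not $k$. These vertices induce a copy of $G$, whose maximal cliques are maximal in $D_R$ and hence in $G'$. Thus $G$ has a clique $(k-1)$-coloring, a contradiction.
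\end{proof}

\begin{lemma}\label{lem:edges}
Suppose that no $k$-switcher exists, and let $H\in\HH_k$ and $uv\in E(H)$. Then,
\begin{enumerate}[(i)]
\item $H$ has a clique $k$-coloring $\rho$ with $\rho(u)\neq\rho(v)$, and
\item $H$ has a $k$-coloring $\rho$ with $\rho(u)=\rho(v)$ in which no nontrivial maximal clique other than $\{u,v\}$ is monochromatic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S$ be obtained from $H$ by inserting a vertex $w$ adjacent only to $u$ and $v$. By Observations~\ref{obs:simplicial} and~\ref{obs:glue}(i), $S\in\HH_k$ and $(S,u,w)$ satisfies (S2). Therefore $(S,u,w)$ violates (S1). Since $\{u,w\}$ is not a maximal clique, this means that $S$ has a clique $k$-coloring $\rho$ with $\rho(u)=\rho(w)$. The triangle $\{u,v,w\}$ is a maximal clique, so $\rho(u)\neq\rho(v)$. Every maximal clique of $H$ other than $\{u,v\}$ is maximal in $S$. Hence the restriction of $\rho$ to $H$ is as required.

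(ii) Applying (i) to the induced subgraphs of $H$ shows that $(H,u,v)$ satisfies (S2). So it violates (S1), which is the assertion.
\end{proof}

\begin{lemma}\label{lem:closed}
If no $k$-switcher exists, then $\HH_k$ is closed under gluing along cliques.
\end{lemma}

\begin{proof}
We consider a more general operation. Let $G_1,G_2\in\HH_k$ have cliques $K_1$ and $K_2$, respectively, such that $V(G_1)\cap V(G_2)=K_1\cap K_2$. Let $J$ be obtained from $G_1\cup G_2$ by completing $X=K_1\cup K_2$ into a clique. We call $J$ an \emph{amalgam} of \emph{overlap} $|K_1\cap K_2|$. Gluing $G_2$ to $G_1$ is the case $K_1=K_2$.

Graph $J$ is obtained from the complete graph on $X$ by gluing each $G_i$ along $K_i$. By Observation~\ref{obs:glue}, $J$ is weakly chordal, and its maximal cliques are the maximal cliques of $G_i$ not included in $K_i$ ($i=1,2$), and possibly $X$. An induced subgraph of an amalgam is an amalgam whose overlap is no larger. It thus suffices to prove that every amalgam has a clique $k$-coloring. Suppose not, and choose a counterexample $J$ of minimum overlap. Then all amalgams of smaller overlap belong to $\HH_k$.

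Suppose first that the overlap is $0$, and take clique $k$-colorings of $G_1$ and $G_2$. If $K_1$ or $K_2$ is empty, then $J$ is the disjoint union of $G_1$ and $G_2$. Otherwise, permute the colors of $G_2$ so that $X$ is not monochromatic. In both cases we obtain a clique $k$-coloring of $J$, a contradiction.

So there is some $v\in K_1\cap K_2$. In $G_2$, rename $v$ as a new vertex $v'$. This yields an amalgam $J'$ of smaller overlap, in which $X'=X\cup\{v'\}$ plays the role of $X$. Since $J'\in\HH_k$, Lemma~\ref{lem:edges}(ii) provides a $k$-coloring $\rho$ of $J'$ with $\rho(v)=\rho(v')$ in which no nontrivial maximal clique other than $\{v,v'\}$ is monochromatic. Restrict $\rho$ to $V(J)$. A nontrivial maximal clique of $J$ other than $X$ is, up to the renaming of $v$, a maximal clique of $J'$ not included in $X'$. Hence it is not monochromatic. Finally, suppose that $|X|\geq2$. Then $X'\neq\{v,v'\}$, and $X'$ is a maximal clique of $J'$, because $v$ and $v'$ have no common neighbor outside $X'$. Thus $X'$ is not monochromatic, and neither is $X$, as $\rho(v)=\rho(v')$. So $J$ has a clique $k$-coloring, a contradiction.
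\end{proof}

\begin{theorem}\label{thm:all}
For every fixed $k\geq2$, \hcc{k} is \Pthree-complete on weakly chordal graphs.
\end{theorem}

\begin{proof}
The class $\HH_k$ contains the complete graphs, and by Observation~\ref{obs:twin} it is closed under inserting false twins. If no $k$-switcher existed, then Lemma~\ref{lem:closed} would imply that $\HH_k$ contains the graph of Lemma~\ref{lem:high}, which has no clique $k$-coloring. Hence a $k$-switcher exists, and Theorem~\ref{thm:reduction} applies.
\end{proof}

\section{Further remarks and open problems}\label{sec:remarks}

Every hereditary class is defined by a family of forbidden induced subgraphs. For hereditarily clique $k$-colorable graphs, one such family consists of the graphs with no clique $k$-coloring, and it is recognizable in \Ptwo. Our results rule out any substantially simpler description, already for two colors.

\begin{corollary}
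Let $k\geq2$, and let $\mathcal F$ be a family of graphs such that a weakly chordal graph is hereditarily clique $k$-colorable if and only if it has no induced subgraph in $\mathcal F$. If $\mathcal F$ is recognizable in \Stwo, then the polynomial hierarchy collapses to its second level.
\end{corollary}

\begin{proof}
Deciding whether some induced subgraph belongs to $\mathcal F$ would be in \Stwo. By Theorem~\ref{thm:all}, this gives $\Pthree=\Ptwo$.
\end{proof}

The problem also remains hard when the input is known to be nearly a positive instance.

\begin{corollary}\label{cor:promise}
For every $k\geq2$, \hcc{k} is \Pthree-hard on weakly chordal graphs that are both clique $2$-colorable and hereditarily clique $(k+1)$-colorable.
\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{thm:reduction}, Cases 1--3 do not use the truth of the formula. In Case~4, give color $2$ to $c_r$, color $1$ to the rest of $C\cup A$, color $q$ to each $x_i^q$, and colors $3,\ldots,k+1$ to each keeper. Every core clique contains $c_0$ and $c_r$, and every maximal clique that meets a keeper contains $c_0$. So every $B[U]$ has a marked $(k+1)$-coloring, whatever $\phi$ is. The switchers can then be colored as in the proof of Lemma~\ref{lem:switcher}, each using $k$ of the $k+1$ colors. Thus $G(B)$ is hereditarily clique $(k+1)$-colorable. Finally, insert a universal vertex. Every induced subgraph containing it is clique $2$-colorable, so the hereditary properties do not change.
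\end{proof}

By Corollary~\ref{cor:promise}, our reduction separates $k$ colors from $k+1$ colors, and no more. We do not know whether a larger gap is possible.

\begin{openproblem}
For fixed $k\geq3$, determine the complexity of distinguishing hereditarily clique $2$-colorable graphs from graphs that are not hereditarily clique $k$-colorable.
\end{openproblem}

The reduction also relies on large cliques, both in the chain and in the encoding of valuations. When the clique number is bounded, all maximal cliques can be listed in polynomial time, and the problem belongs to \Ptwo.

\begin{openproblem}
Determine the complexity of \hcc{2} on graphs of bounded clique number.
\end{openproblem}

\begin{thebibliography}{99}

\bibitem{BGGPS} G. Bacs\'o, S. Gravier, A. Gy\'arf\'as, M. Preissmann, and A. Seb\H{o}. Coloring the maximal cliques of graphs. \emph{SIAM J. Discrete Math.}, 17(3):361--376, 2004.

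\bibitem{CPTT} P. Charbit, I. Penev, S. Thomass\'e, and N. Trotignon. Perfect graphs of arbitrarily large clique-chromatic number. \emph{J. Combin. Theory Ser. B}, 116:456--464, 2016.

\bibitem{CSSS} M. Chudnovsky, A. Scott, P. Seymour, and S. Spirkl. Detecting an odd hole. \emph{J. ACM}, 67(1), Article 5, 2020.

\bibitem{Def} D. D\'efossez. Complexity of clique-coloring odd-hole-free graphs. \emph{J. Graph Theory}, 62(2):139--156, 2009.

\bibitem{Des} B. Descartes. Solution to advanced problem no.~4526. \emph{Amer. Math. Monthly}, 61:352, 1954.

\bibitem{DSSW} D. Duffus, B. Sands, N. Sauer, and R. E. Woodrow. Two-colouring all two-element maximal antichains. \emph{J. Combin. Theory Ser. A}, 57:109--116, 1991.

\bibitem{GST} M. Groshaus, F. J. Soulignac, and P. Terlisky. The star and biclique coloring and choosability problems. \emph{J. Graph Algorithms Appl.}, 18(3):347--383, 2014.

\bibitem{HOOO} S. Hamada, Y. Okada, H. Ono, and Y. Otachi. Minimum clique bicoloring. arXiv:2612.40412.

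\bibitem{Hay} R. B. Hayward. Weakly triangulated graphs. \emph{J. Combin. Theory Ser. B}, 39:200--208, 1985.

\bibitem{HM} C. T. Ho\`ang and C. McDiarmid. On the divisibility of graphs. \emph{Discrete Math.}, 242:145--156, 2002.

\bibitem{KT} J. Kratochv\'il and Zs. Tuza. On the complexity of bicoloring clique hypergraphs of graphs. \emph{J. Algorithms}, 45:40--54, 2002.

\bibitem{MMF} H. B. Mac\^edo Filho, R. C. S. Machado, and C. M. H. de Figueiredo. Hierarchical complexity of 2-clique-colouring weakly chordal graphs and perfect graphs having cliques of size at least 3. \emph{Theoret. Comput. Sci.}, 618:122--134, 2016.

\bibitem{Marx} D. Marx. Complexity of clique coloring and related problems. \emph{Theoret. Comput. Sci.}, 412(29):3487--3500, 2011.

\bibitem{Myc} J. Mycielski. Sur le coloriage des graphes. \emph{Colloq. Math.}, 3:161--162, 1955.

\bibitem{Sto} L. J. Stockmeyer. The polynomial-time hierarchy. \emph{Theoret. Comput. Sci.}, 3:1--22, 1976.

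\bibitem{Wra} C. Wrathall. Complete sets and the polynomial-time hierarchy. \emph{Theoret. Comput. Sci.}, 3:23--33, 1976.

\end{thebibliography}

\end{document}
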